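\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Emb}[1]{\{#1\stackrel{/k}{\hookrightarrow}F\}}
\newcommand{\Sm}{{\mathcal S}m}
\newcommand{\td}{\operatorname{td}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ov}{{\mathcal O}_v}

\begin{document}
\title[On projections of 0-cycles]{On projections of 0-cycles and representations of field automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $k$ be an algebraically closed field of characteristic zero, and let $G$ be the group of $k$-automorphisms of a universal domain $F$. We
\begin{itemize}
\item show that a 0-cycle on a $d$-dimensional affine variety is determined by its direct images under $d$ fixed morphisms to the plane and one to the line (this answers a question of Rovinsky);
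\item prove that, for generic 0-cycles and $d\ge 3$, the least possible sum of the dimensions of the targets, each of dimension $<d$, is exactly $2d$;
\item realize every countably generated smooth representation of $G$ as a subquotient of one module, the permutation module on the algebraically independent pairs in $F$;
\item prove that the functors $(-)_v$, attached by Rovinsky to discrete valuations of $F$, are not exact.
\end{itemize}
The first two results are algebraic counterparts of the theorems of Kolmogorov, Ostrand and Sternfeld on superpositions of functions.
\end{abstract}
\maketitle

Let $X$ be an irreducible variety over an algebraically closed field $k$, and let $f_j:X\to Y_j$, $1\le j\le N$, be surjective morphisms onto varieties of smaller dimension. They induce a homomorphism
$$Z_0(X)\longrightarrow\bigoplus_{j=1}^NZ_0(Y_j)$$
of the groups of 0-cycles. In the introduction to \cite{max}, Rovinsky asks whether this homomorphism can ever be injective.

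For linear projections of a vector space it cannot. If $h_j$ is a general vector in $\ker f_j$, then the element $\prod_j([h_j]-[0])$ of the group ring is a non-zero cycle in the kernel. Further constructions of such cycles are given in \cite[\S4.1]{max}.

Nevertheless, the answer is positive. In characteristic zero one can take $X=\A^3$ and the following four surjections onto $\A^2$:
\begin{equation}\label{four}
(x,\ y+x^7z),\qquad (y,\ z+y^7x),\qquad (z,\ x+z^7y),\qquad (x,\ y+2^7z).
\end{equation}

The question comes from representation theory. Let $F$ be an algebraically closed extension of $k$ of finite or countable transcendence degree $n$, and let $G$ be the group of automorphisms of $F$ over $k$. A representation of $G$ is {\sl smooth} if each of its vectors is fixed by the pointwise stabilizer of a finite subset of $F$. Such representations form a category $\Sm_G$, which is related to motives in \cite{repr} and to sheaves in \cite{jr,max}. The passage to sheaves uses a functor $(-)_v$ depending on a valuation $v$ of $F$. Several statements of \cite[\S4]{max} assume that this functor is exact, and evidence for the assumption is given there. By \cite[Lemma 4.4]{max}, exactness would require a large supply of 0-cycles with zero projections.

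The results are stated in \S\ref{generic}. In \S\ref{heights} we construct projections that determine the 0-cycles on an arbitrary affine variety. In \S\ref{lower} we show that, for generic cycles, their total dimension cannot be lowered. In \S\ref{reps} we deduce that $\Sm_G$ has a universal cyclic object and that $(-)_v$ is not exact. The question stays open when $X$ is a surface, see the end of \S\ref{lower}.

\section{Generic 0-cycles}\label{generic}
The field $k$ is algebraically closed throughout. Its characteristic is arbitrary, except in Theorem \ref{main-rep} and \S\ref{reps}. All subfields of $F$ are assumed to contain $k$, and $G_{F|L}$ is the subgroup of $G$ fixing $L$ pointwise.

A {\sl generic point} of an irreducible $k$-variety $X$ is an element of $X(F)$ given by a $k$-embedding of $k(X)$ into $F$. A {\sl generic 0-cycle} is an element of $\Z[\Emb{k(X)}]$. Its direct image under a dominant morphism is obtained by restricting the embeddings. We say that dominant morphisms $f_j:X\to Y_j$ {\sl separate 0-cycles} if no non-zero element of $Z_0(X)=\Z[X(k)]$ is annihilated by all $(f_j)_*$. Separation of generic 0-cycles is defined in the same way.

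\begin{theorem}\label{main} Let $n=\infty$, and let $X$ be an irreducible affine $k$-variety of dimension $d\ge 2$.
\begin{enumerate}
\item\label{main-upper} There are dominant morphisms $f_1,\dots,f_d:X\to\A^2$ separating generic 0-cycles. If $k$ is not algebraic over a finite field, they can be chosen together with a dominant $f_0:X\to\A^1$ so that $f_0,\dots,f_d$ separate 0-cycles.
\item\label{main-lower} If dominant morphisms $f_j:X\to Y_j$, $1\le j\le N$, with $\dim Y_j<d$ separate either 0-cycles or generic 0-cycles, then $\sum_j\dim Y_j\ge 2d$.
\end{enumerate}
\end{theorem}

Thus, for $d\ge 3$, the minimal total dimension of the targets equals $2d$ for generic 0-cycles. For all 0-cycles it is $2d$ or $2d+1$, provided $k$ is not algebraic over a finite field.

Dually, separation of 0-cycles means that every function on $X(k)$ is a sum of functions pulled back from the $Y_j(k)$. In the topological setting, Kolmogorov \cite{kol} and Ostrand \cite{ost} proved that a $d$-dimensional compact metric space has $2d+1$ continuous maps to the line through which all continuous functions decompose in this way. Sternfeld \cite{st} proved that $2d$ maps do not suffice if $d\ge 2$. The version for arbitrary functions, and its reformulation in terms of cycles (`closed paths'), can be found in \cite{ism}. The maps in Theorem \ref{main} are polynomial. In exchange, we allow two-dimensional targets and claim no regularity for the functions on them.

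For a valuation $v$ of $F$ trivial on $k$, denote by $\Ov$ its ring and by $\kappa(v)$ its residue field. Following \cite[\S4.1]{max}, for $W\in\Sm_G$ put
$$W_v:=\sum_{K\subset\Ov}W^{G_{F|K}}\subseteq W,$$
the sum being taken over the subfields contained in $\Ov$. Let $\Psi$ be the $\Q$-vector space whose basis consists of the pairs $[x,y]$ of elements of $F$ algebraically independent over $k$.

\begin{theorem}\label{main-rep} Let $k$ be of characteristic zero and $2\le n\le\infty$.
\begin{enumerate}
\item\label{rep-univ} Every countably generated smooth representation of $G$, in particular every irreducible one, is a subquotient of $\Psi$.
\item\label{rep-val} If ${\rm tr.deg}(\kappa(v)|k)\ge 2$, then $I_v=I$ for every injective object $I$ of $\Sm_G$. If, in addition, $v$ is non-trivial, then $(-)_v$ is not exact.
\end{enumerate}
\end{theorem}

For $n=\infty$ the hypotheses of (\ref{rep-val}) hold for all the discrete valuations of finite non-zero rank considered in \cite{max}.

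\section{Heights and separating projections}\label{heights}
The construction rests on the fact that a root of a lacunary polynomial has small height compared with the coefficients. This is the principle used by Lenstra \cite{len} to factor such polynomials. We apply it to a coordinate of maximal height in a given finite set. Polynomials of a similar shape are used in \cite{gk} to expand product sets.

Let $\Omega$ be an algebraic closure either of $\Q$, or of a field of rational functions $k_1(t)$. Put $\varepsilon=\log 2$ in the first case and $\varepsilon=0$ in the second. Let $h:\Omega\to{\mathbb R}_{\ge 0}$ be the absolute logarithmic height, cf. \cite[Chapter 1]{bg}. It is given by
$$h(a)=\sum_w\lambda_w\log\max(1,|a|_w),$$
where $w$ runs over the places of a finite extension of $\Q$ or of $k_1(t)$ containing $a$. The weights $\lambda_w$ are positive and satisfy the product formula $\sum_w\lambda_w\log|a|_w=0$ for $a\ne 0$. In the first case the archimedean places have total weight 1, and $h(2)=\log 2$. In the second case there are no archimedean places, $h$ vanishes on $k_1$, and $h(t)>0$. Whenever the expressions make sense,
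\begin{equation}\label{rules}\begin{gathered}
h(a^D)=|D|\,h(a)\quad(D\in\Z),\qquad h(ab)\le h(a)+h(b),\\
h(a\pm b)\le h(a)+h(b)+\varepsilon.
\end{gathered}\end{equation}

The next two lemmas are standard.

\begin{lemma}\label{root} If $\eta\in\Omega$ is a root of a non-zero polynomial $\sum_la_lT^l\in\Omega[T]$, then $h(\eta)\le\sum_lh(a_l)+\varepsilon$.\end{lemma}
\begin{proof} Let $a_s$ be the leading coefficient. At a non-archimedean place $w$ one has $\max(1,|\eta|_w)\le\max_l|a_l|_w/|a_s|_w$. At an archimedean place the same holds with a factor 2 on the right, by Cauchy's bound. Take logarithms and sum with the weights $\lambda_w$. The denominators contribute zero by the product formula, and $\log\max_l|a_l|_w\le\sum_l\log\max(1,|a_l|_w)$.\end{proof}

\begin{lemma}\label{spec} Let $k_0$ be a field and $\Sigma$ a finite subset of an extension of $k_0$. Then some $k_0$-algebra homomorphism $\varphi:k_0[\Sigma]\to\overline{k_0}$ is injective on $\Sigma$.\end{lemma}
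\begin{proof} Invert in $k_0[\Sigma]$ the non-zero differences of elements of $\Sigma$, and pass to the quotient by a maximal ideal. By the Nullstellensatz, this quotient is a finite extension of $k_0$.\end{proof}

Let $X\subseteq\A^m$ be a closed subvariety whose projection to the first $d$ coordinates is finite. Here $1\le d\le m$, and $d$ may exceed $\dim X$. For an integer $D\ge 1$ and $c\in k$ put
\begin{equation}\label{maps}\begin{gathered}
P(x;T):=\sum_{l=1}^mx_lT^{l-1},\\
f_0(x):=P(x;c^D),\qquad f_i(x):=\bigl(x_i,\ P(x;x_i^D)\bigr)\quad(1\le i\le d).
\end{gathered}\end{equation}
We say that $f_i$ {\sl isolates} a point $p$ of a set $S$ if $f_i(q)\ne f_i(p)$ for all $q\in S\smallsetminus\{p\}$. If $S$ is the support of a cycle $z$, with coefficients in any abelian group, this implies $(f_i)_*z\ne 0$.

\begin{proposition}\label{isolate}\leavevmode
\begin{enumerate}
\item\label{iso-all} Suppose that $k$ is not algebraic over a finite field. Then there are $c\in k^{\times}$, not a root of unity, and $D_0$ with the following property. For any $D\ge D_0$ and any non-empty finite $S\subset X(k)$, one of $f_0,\dots,f_d$ isolates a point of $S$.
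\item\label{iso-gen} For arbitrary $k$ there is $D_0$ with the following property. For any $D\ge D_0$ and any finite $S\subset X(F)$ not contained in $X(k)$, one of $f_1,\dots,f_d$ isolates a point of $S$.
\end{enumerate}
\end{proposition}
\begin{proof} For each $l>d$ fix a monic equation over $k[x_1,\dots,x_d]$ satisfied by $x_l$ on $X$. We begin by choosing a field $k_0$ containing the coefficients of these equations, a height on $\Omega=\overline{k_0}$, and an element $c\in k_0$ with $h(c)>0$ and $h(c)\ge\varepsilon$.

In case (\ref{iso-all}), let $k_0\subset k$ be an infinite field, finitely generated over the prime field, containing the coefficients. If it is a number field, put $c=2$. Otherwise choose a transcendence base of $k_0$ over the prime field. Let $c=t$ be one of its elements, and let $k_1$ be the field generated by the others. These choices do not depend on $S$.

In case (\ref{iso-gen}), take a point of $S$ outside $X(k)$. By the monic equations, one of its first $d$ coordinates is not in $k$. Call this coordinate $c=t$, and put $k_1=k$, $k_0=k(t)$.

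Apply Lemma \ref{spec} to the set of all coordinates of all points of $S$. The homomorphism $\varphi$ is injective on $S$, fixes $c$, preserves the monic equations and commutes with the $f_i$. If $f_i$ isolates $\varphi(p)$ in $\varphi(S)$, then it isolates $p$ in $S$. So we may assume that $S\subset\Omega^m$ is a set of solutions of the monic equations. Put
$$M:=\max\bigl(\{h(c)\}\cup\{h(p_i)\mid p\in S,\ 1\le i\le d\}\bigr).$$
Then $M>0$ and $M\ge\varepsilon$.

By Lemma \ref{root} and (\ref{rules}), the monic equations give $h(p_l)\le C_1M+C_2$ for all $p\in S$ and $1\le l\le m$. Here $C_1$ depends only on the degrees of the equations and on $d$. The constant $C_2$ depends also on $\varepsilon$ and on the heights of their coefficients. In case (\ref{iso-gen}) one can take $C_2=0$. In case (\ref{iso-all}) one has $C_2\le C_2M/h(c)$, and $C_2/h(c)$ is independent of $S$. In both cases, therefore,
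$$h(p_l)\le CM\qquad(p\in S,\ 1\le l\le m),$$
with $C$ independent of $S$ and $D$.

If $M=h(p_i)$ for some $p\in S$ and $1\le i\le d$, choose such $p$ and $i$, and put $\xi=p_i$. This is always possible in case (\ref{iso-gen}), since there $c$ is one of these coordinates. Otherwise put $i=0$, $\xi=c$, and take any $p\in S$. In either event $h(\xi)=M$.

Suppose that $f_i(q)=f_i(p)$ for some $q\in S\smallsetminus\{p\}$. If $i\ge 1$, this forces $q_i=\xi$. Hence, for any value of $i$, the element $\xi^D$ is a root of the non-zero polynomial $\sum_l(p_l-q_l)T^{l-1}$. By Lemma \ref{root},
$$DM=h(\xi^D)\le m(2CM+\varepsilon)+\varepsilon\le(2mC+m+1)M.$$
Thus $f_i$ isolates $p$ as soon as $D>2mC+m+1$.\end{proof}

\begin{lemma}\label{dominant} Let $x_1,\dots,x_m$ generate an extension $L$ of $k$ of transcendence degree $\ge 2$, and let $x_i\notin k$. Then $x_i$ and $P(x;x_i^D)$ are algebraically independent over $k$ for all but finitely many $D$.\end{lemma}
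\begin{proof} Let $K$ be the algebraic closure of $k(x_i)$ in $L$. Some $x_l$ is not in $K$, so $P(x;T)$ defines a non-zero polynomial with coefficients in the $K$-vector space $L/K$. It vanishes at no more than $m-1$ elements of $K$, and the elements $x_i^D\in K$ are pairwise distinct.\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (\ref{main-upper})] By Noether normalization, the coordinate ring of $X$ has generators $x_1,\dots,x_m$ such that $x_1,\dots,x_d$ are algebraically independent and the ring is finite over $k[x_1,\dots,x_d]$. Take the maps (\ref{maps}) with $D$ large and, for the second assertion, with $c$ as in Proposition \ref{isolate} (\ref{iso-all}). The maps $f_1,\dots,f_d$ are dominant by Lemma \ref{dominant}. The same root count in $k(X)/k$ shows that $f_0$ is non-constant, since the powers of $c$ are distinct. Now apply Proposition \ref{isolate} to the support of a non-zero cycle.\end{proof}

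\begin{corollary}\label{super} Let $k$ be not algebraic over a finite field, and let $f_0,\dots,f_d$ be the maps just constructed.
\begin{enumerate}
\item Every function on $X(k)$ with values in a vector space has the form $\sum_{i=0}^dg_i\circ f_i$, where $g_0$ is a function on $k$ and $g_1,\dots,g_d$ are functions on $k^2$.
\item There is a partition $X(k)=X_0\sqcup\dots\sqcup X_d$ such that $f_i$ is injective on $X_i$ for each $i$.
\end{enumerate}\end{corollary}
\begin{proof} (1) Let $E$ be the field of scalars. A function on $X(k)$ is a linear map on $E[X(k)]$. It extends along the injection $E[X(k)]\hookrightarrow E[k]\oplus E[k^2]^d$.

(2) To partition a finite subset, remove from it a point isolated by some $f_i$, put this point into the $i$-th part, and repeat. The required property is a condition on pairs of points, so the general case follows from the compactness of $\{0,\dots,d\}^{X(k)}$.\end{proof}

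{\sc Example.} Let us check the maps (\ref{four}). By Lemma \ref{spec} we may take $S\subset\overline{\Q}^3$. Let $M$ be the maximum of $\log 2$ and of the heights of all coordinates of the points of $S$. Suppose that $M=h(x)$ for some $(x,y,z)\in S$, and that another point $(x,y',z')\in S$ has the same image under the first map. Then $z\ne z'$ and $x^7=(y'-y)/(z-z')$. This gives $7M\le 4M+2\log 2\le 6M$, which is impossible. If the maximum is attained by $y$, by $z$, or by the number 2, argue in the same way with the second, third, or fourth map. For generic points work in $\overline{k(t)}$, as in case (\ref{iso-gen}) above. Then the first three maps suffice.

\vspace{2mm}

{\sc Remark.} The restriction on $k$ is necessary. Let $k=\overline{\mathbb F}_p$, and let $X$, $Y_j$, $f_j$ be defined over ${\mathbb F}_q$, with $\dim Y_j<\dim X$. By \cite{lw}, $\#X({\mathbb F}_{q^s})>\sum_j\#Y_j({\mathbb F}_{q^s})$ for large $s$. Comparing ranks, we see that the $f_j$ do not separate 0-cycles.

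\section{Cycles with zero projections}\label{lower}
Here $n=\infty$, and all subfields of $F$ are of finite type over $k$. We write $\td(K'|K)$ for the transcendence degree of $K'K$ over $K$, and $\td(K')$ for $\td(K'|k)$.

Two extensions $K'$ and $K''$ of $K$ are {\sl independent} over $K$ if $\td(K'|K'')=\td(K'|K)$. This relation is symmetric, and it passes to subextensions of $K'|K$ and $K''|K$. For any $K'$ and $K''$ there is $\sigma\in G_{F|K}$ such that $\sigma(K')$ and $K''$ are independent over $K$. Indeed, send a transcendence base of $K'|K$ to elements algebraically independent over $K''$, and extend to $F$.

The following proposition has a combinatorial prototype in the results on short linear dependencies among sparse vectors \cite{fei,nv}. The device of pairing two points with a common coordinate comes from that subject.

\begin{proposition}\label{kernel} Let $L\subset F$ be of transcendence degree $d$, and let $L_1,\dots,L_N\subset L$ be of transcendence degrees $d_j<d$. If $\sum_jd_j<2d$, then the restriction map
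$$\rho:\Z[\Emb{L}]\longrightarrow\bigoplus_{j=1}^N\Z[\Emb{L_j}]$$
is not injective.\end{proposition}
\begin{proof} Assume that $\rho$ is injective. As it is $G$-equivariant, we have:
\begin{itemize}
\item[$(*)$] if $G_{F|K}$ fixes $\rho(z)$, then the image of every embedding in the support of $z$ is algebraic over $K$.
\end{itemize}
Indeed, $G_{F|K}$ then fixes $z$, so it permutes the finite support of $z$, whereas an element transcendental over $K$ has an infinite orbit. We shall construct a cycle violating $(*)$.

Applying $(*)$ to the inclusion $L\subset F$, we see that $L$ is algebraic over $L_1\cdots L_N$. Therefore,
$$\sum_{i=1}^N\td(L_i|L_1\cdots L_{i-1})=d=\sum_{i=1}^N\td(L_i|L_{i+1}\cdots L_N),$$
where an empty compositum means $k$. Since $\sum_id_i<2d$, there is an index $i$ such that the fields $A:=L_1\cdots L_{i-1}$, $B:=L_{i+1}\cdots L_N$ and $C:=L_i$ satisfy
\begin{equation}\label{excess}\td(C|A)+\td(C|B)>\td(C).\end{equation}

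Choose $\tau\in G_{F|C}$ such that $\tau(L)$ and $L$ are independent over $C$. As $\td(L|C)>0$, the embeddings ${\rm id}|_L$ and $\tau|_L$ are distinct. Put
$$z:=[{\rm id}|_L]-[\tau|_L],\qquad L':=L\,\tau(L),\qquad K_0:=A\,\tau(B),\qquad K_1:=B\,\tau(A).$$
The $i$-th component of $\rho(z)$ vanishes. Hence $\rho(z)=u_0+u_1$, where
$$u_0:=\sum_{j<i}[{\rm id}|_{L_j}]-\sum_{j>i}[\tau|_{L_j}],\qquad u_1:=\sum_{j>i}[{\rm id}|_{L_j}]-\sum_{j<i}[\tau|_{L_j}].$$
The element $u_s$ is fixed by $G_{F|K_s}$. From now on the indices of $u_s$ and $K_s$ are read modulo 2.

The field $C$ is algebraic over neither $K_0$ nor $K_1$. Indeed, by independence,
$$\td(CK_0)=\td(C)+\td(A|C)+\td(B|C),$$
while $\td(K_0)\le\td(A)+\td(B)$. Use the identity $\td(A|C)-\td(A)=\td(C|A)-\td(C)$ and its analogue for $B$. Together with (\ref{excess}) they give
$$\td(C|K_0)\ge\td(C|A)+\td(C|B)-\td(C)>0.$$
The computation for $K_1$ is the same, with $A$ and $B$ interchanged.

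Now choose $g_0=1,g_1,g_2,\ldots\in G$ inductively so that
\begin{itemize}
\item $g_{s+1}$ coincides with $g_s$ on $K_s$;
\item $g_{s+1}(L')$ and $g_0(L')\cdots g_s(L')$ are independent over $g_s(K_s)$.
\end{itemize}
Then
\begin{equation}\label{growth}\td\bigl(g_{s+1}(C)\,\big|\,g_0(L')\cdots g_s(L')\bigr)=\td(C|K_s)\ge 1.\end{equation}
Consider the cycle $z_r:=\sum_{s=0}^r(-1)^sg_sz$. Since $g_{s+1}u_s=g_su_s$, its image telescopes:
$$\rho(z_r)=\sum_{s=0}^r(-1)^s(g_su_{s-1}+g_su_s)=u_1+(-1)^rg_ru_r.$$
This element is fixed by $G_{F|K}$ for $K=L'g_r(L')$, and $\td(K)\le 4d$.

On the other hand, both embeddings occurring in $g_sz$ map $C$ onto $g_s(C)$. By (\ref{growth}) these fields are distinct for distinct $s$, so nothing cancels in $z_r$. By $(*)$, the compositum $g_0(C)\cdots g_r(C)$ is algebraic over $K$. By (\ref{growth}), its transcendence degree is at least $r$. For $r>4d$ this is a contradiction.\end{proof}

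\begin{proof}[Proof of Theorem \ref{main} (\ref{main-lower})] Suppose that $\sum_j\dim Y_j<2d$. Proposition \ref{kernel} gives a non-zero generic 0-cycle $z$ annihilated by all $(f_j)_*$. Choose a dense affine open $U\subseteq X$ that each $f_j$ maps into an affine open subset of $Y_j$. The points of $z$ lie in $U(F)$. Apply Lemma \ref{spec}, with $k_0=k$, to their coordinates. They specialize to distinct points of $U(k)$, and all equalities $f_j(p)=f_j(q)$ are preserved. We obtain a non-zero element of $Z_0(X)$ annihilated by all $(f_j)_*$.\end{proof}

{\sc Remark.} The least $N$ in Rovinsky's question is 3. The values $N\le 2$ are excluded by Theorem \ref{main} (\ref{main-lower}), the case of curves being trivial. For $N=3$ take $d=5$ and group the maps as $(f_0,f_1)$, $(f_2,f_3)$, $(f_4,f_5)$. The closures of their images have dimension $\le 4$. Shrink $X$ so that it is flat over these closures, and take the open images as the $Y_j$.

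\vspace{2mm}

{\it Questions.} 1. Can finitely many morphisms from a surface to curves separate 0-cycles? At least four would be needed. The method of \S\ref{heights} gives nothing here, since it spends one coordinate of the target on recording $\xi$.

2. Can targets of dimension $<d$ and of total dimension exactly $2d$ separate all 0-cycles?

\section{Subquotients and valuations}\label{reps}
In this section $k$ is of characteristic zero and $2\le n\le\infty$. We treat linear and semilinear representations together. Let $E$ be either $\Q$, or $F$ with its natural $G$-action. Let $\Sm_G(E)$ be the category of smooth $E$-semilinear representations, so that $\Sm_G=\Sm_G(\Q)$.

For $L\subset F$ of finite type over $k$ put $\Psi_L:=E[\Emb{L}]$. The group $G$ is transitive on the embeddings of $L$, so
$${\rm Hom}_{\Sm_G(E)}(\Psi_L,W)=W^{G_{F|L}}.$$
The $\Psi_L$ generate $\Sm_G(E)$, which is a Grothendieck category and thus has enough injectives. For algebraically independent $x,y$ we write $\Psi$ for $\Psi_{k(x,y)}$, in agreement with \S\ref{generic}.

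\subsection{A universal cyclic module}
\begin{lemma}\label{embed} If ${\rm tr.deg}(L|k)=d\ge 2$, then $\Psi_L$ embeds into $\Psi^d$.\end{lemma}
\begin{proof} Take an affine model of $L$ and the dominant maps $f_1,\dots,f_d$ from the proof of Theorem \ref{main} (\ref{main-upper}). They induce a morphism $\Psi_L\to\Psi^d$. It is injective by Proposition \ref{isolate} (\ref{iso-gen}), which holds for any $n$.\end{proof}

\begin{lemma}\label{countable} The direct sum of countably many copies of $\Psi$ embeds into $\Psi$.\end{lemma}
\begin{proof} Define two endomorphisms of $\Psi$ by
$$\alpha[x,y]:=[x,y]+[y,y^3x],\qquad\beta[x,y]:=[x,x^6y]+[y,y^9x].$$
We claim that $\alpha u+\beta u'\ne 0$ whenever $(u,u')\ne(0,0)$.

Let $\Sigma$ be the set of entries of the pairs occurring in $u$ or $u'$. Then $\alpha u+\beta u'$ is a combination, with non-zero coefficients, of vectors $[\xi,\xi^e\eta]$ indexed by distinct triples $(e,\xi,\eta)\in\{0,3,6,9\}\times\Sigma\times\Sigma$. Every element of $\Sigma$ appears as $\xi$ in one of these triples.

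Fix $t\in\Sigma$. By Lemma \ref{spec}, there is a $k(t)$-homomorphism $\varphi:k(t)[\Sigma]\to\overline{k(t)}$ injective on $\Sigma\cup\{0\}$. Choose a triple $(e,\xi,\eta)$ for which $M:=h(\varphi(\xi))$ is maximal. Then $M\ge h(t)>0$. If a triple $(e',\xi',\eta')$ gives the same basis vector, then $\xi'=\xi$ and $\xi^e\eta=\xi^{e'}\eta'$. Applying $\varphi$ and (\ref{rules}), we get $|e-e'|M\le 2M$. Hence $e'=e$, and then $\eta'=\eta$. So the chosen term does not cancel, which proves the claim.

It follows by induction on $r$ that $\sum_{s=0}^r\alpha^s\beta u_s=0$ only if all $u_s$ vanish.\end{proof}

\begin{proposition}\label{universal} Every countably generated object $W$ of $\Sm_G(E)$ embeds into a quotient of $\Psi$.\end{proposition}
\begin{proof} Each generator of $W$ is fixed by some $G_{F|L_s}$, and we may enlarge $L_s$ so that ${\rm tr.deg}(L_s|k)\ge 2$. Thus $W\cong(\bigoplus_s\Psi_{L_s})/R$ for a subobject $R$. By Lemmas \ref{embed} and \ref{countable}, the direct sum embeds into $\Psi$. Hence $W$ embeds into $\Psi/R$.\end{proof}

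This proves Theorem \ref{main-rep} (\ref{rep-univ}).

\begin{corollary} Let $L\subset F$ be of finite type and of transcendence degree $\ge 2$. Then every irreducible object of $\Sm_G(E)$ is a subquotient of $\Psi_L$. In particular, if $2\le n<\infty$ and $U$ is a compact open subgroup of $G$, then every irreducible smooth representation is a subquotient of $\Q[G/U]$.\end{corollary}
\begin{proof} Restriction to a subfield $k(x,y)\subseteq L$ maps $\Psi_L$ onto $\Psi$. The compact open subgroups are the groups $G_{F|L}$ with $L$ of finite type and $F$ algebraic over $L$, see \cite[\S2]{repr}.\end{proof}

{\sc Remark.} The introduction to \cite{repr} raises the possibility that the set of irreducible subquotients of $\Q[G/U]$ has a motivic meaning. For $n\ge 2$ we see that this set does not depend on $U$. Moreover, the irreducible representations attached in \cite{repr} to motives of arbitrarily high dimension all occur as subquotients of the generic 0-cycles of the plane.

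\subsection{The functors $(-)_v$}
Let $v$ be a valuation of $F$, trivial on $k$, with ${\rm tr.deg}(\kappa(v)|k)\ge 2$.

\begin{proposition}\label{injective} One has $I_v=I$ for every injective object $I$ of $\Sm_G(E)$.\end{proposition}
\begin{proof} Let $w\in I$ be fixed by $G_{F|k(x_3,\dots,x_m)}$. Choose $x_1,x_2\in\Ov$ with algebraically independent residues, and put $L:=k(x_1,\dots,x_m)$. Inverting some of the $x_l$, we may assume that they all lie in $\Ov$. Adding $x_1$ to some of them, we may assume that none has its residue in $k$. Neither operation changes $L$.

Consider the maps (\ref{maps}) for $X={\rm Spec}\,k[x_1,\dots,x_m]\subseteq\A^m$ and $d=m$. Put $L_i:=k(x_i,P(x;x_i^D))\subseteq L$ for $1\le i\le m$. Apply Lemma \ref{dominant} to the residues of $x_1,\dots,x_m$. For large $D$, the two generators of each $L_i$ have algebraically independent residues. Every non-zero polynomial in them is therefore a unit of $\Ov$, and so $L_i\subset\Ov$.

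By Proposition \ref{isolate} (\ref{iso-gen}), for large $D$ the restriction map $\Psi_L\to\bigoplus_i\Psi_{L_i}$ is injective. The morphism $\Psi_L\to I$ corresponding to $w$ then extends to $\bigoplus_i\Psi_{L_i}$. This means that $w=\sum_iw_i$ with $w_i\in I^{G_{F|L_i}}\subseteq I_v$.\end{proof}

\begin{corollary}\label{nonexact} If $v$ is non-trivial, then $(-)_v$ is not exact on $\Sm_G$.\end{corollary}
\begin{proof} Embed the additive group $F$ into an injective object $I$ of $\Sm_G$. Since $I_v=I$, the kernel of $I_v\to(I/F)_v$ is $F$. But $F^{G_{F|K}}=K$ for every subfield $K$, so $F_v\subseteq\Ov\ne F$.\end{proof}

This completes the proof of Theorem \ref{main-rep}.

\vspace{2mm}

{\sc Example.} The failure of exactness can be seen without injective objects. Let $x,y\in\Ov$ have algebraically independent residues, let $t\ne 0$ lie in the maximal ideal of $\Ov$, and put $z=x+y+t$. The algebraic closure in $F$ of a subfield of $\Ov$ lies in $\Ov$, and $1/t\notin\Ov$. Hence $x,y,z$ are algebraically independent. The vector
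$$w:=\bigl([x,\,y+x^7z],\ [y,\,z+y^7x],\ [z,\,x+z^7y]\bigr)$$
belongs to $(\Psi^3)_v$, since each of the three pairs has algebraically independent residues. By the Example of \S\ref{heights}, the submodule $W$ generated by $w$ is isomorphic to $\Psi_{k(x,y,z)}$, and $w$ corresponds to the identical embedding. A vector of $\Psi_{k(x,y,z)}$ fixed by $G_{F|K}$ involves only embeddings with image algebraic over $K$. Thus the vectors of $W_v$ involve only embeddings into $\Ov$, and $w\notin W_v$.

\vspace{2mm}

{\sc Remarks.} 1. The only left exact subfunctor $\Phi$ of the forgetful functor that contains $(-)_v$ is the forgetful functor itself. Indeed, if $W\subseteq I$ with $I$ injective, then $\Phi(W)=W\cap\Phi(I)=W$.

2. Let $n=\infty$, and let $v$ be discrete of rank one. In \cite[\S4.3]{max} two categories are introduced: ${\mathcal I}_G^+$ consists of the $W$ with $W_v=W$, and ${\mathcal C}_-$ consists of the semilinear $V$ spanned over $F$ by $V_v$. Exactness would have made them Serre subcategories. By Proposition \ref{injective}, they contain all injective objects of $\Sm_G$ and of $\Sm_G(F)$, respectively. They do not contain $\Psi$, by the description of fixed vectors in the Example above. So neither is closed under subobjects.

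3. In the same setting, let $F'\subset\Ov$ be a field mapping isomorphically onto $\kappa(v)$, and let $G_v^{\dagger}$ be the inertia group. Exactness would have made the map $W^{G_{F|F'}}\to H_0(G_v^{\dagger},W_v)$ of \cite[\S4.2]{max} bijective for all $W$. It is not injective when $W$ is an injective object containing $F$. Indeed, then $F\subseteq W_v$, and $H_0(G_v^{\dagger},F)=0$ by \cite[\S4.2]{max}, so $F'$ is sent to zero.

4. These counterexamples lie outside the category ${\mathcal I}_G$ of `homotopy invariant' representations, on which $W_v=W$ by \cite[\S4.1]{max}.

\end{document}
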